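\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Probing the electron-specific spin-2 dark matter mediator with vector
resonances and photon conversion in fixed targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive new limits on an invisibly decaying spin-2 mediator $G$ that couples
to electrons and photons with a common strength $g=c^{\rm G}_{ee}/\Lambda$.
Because $G$ does not couple to hadrons, its emission from a photon attached to
a hadronic current is enhanced by $1/m_G^4$. The BaBar search for
$\Upsilon(1S)\to\gamma+{\rm invisible}$ then requires
$g<1.8\times10^{-5}\,(m_G/\mathrm{GeV})^2\GeV^{-1}$ for $m_G\le1\GeV$. This
improves the existing laboratory limit by a factor of $11$ at $1\GeV$, $10^3$
at $0.1\GeV$ and $10^5$ at $10$~MeV. It also lies below the projected reach of
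resonant positron annihilation in NA64 and LDMX. For an arbitrary photon
coupling, the same limit holds for the electron coupling with the coefficient
$2.5\times10^{-5}$. We also bound from below the missing energy yield from
photon conversion $\gamma N\to GN$ in NA64 and LDMX. This channel remains
useful if $G$ couples to hadrons as well.
\end{abstract}

\maketitle

\section{Introduction}

Most of the matter in the Universe is dark matter (DM), which has so far been
detected only through gravity~\cite{Planck}. A thermal relic lighter than
about $1\GeV$ needs a new light mediator to annihilate efficiently into
Standard Model (SM) particles. Missing energy experiments such as NA64 and
LDMX are designed to look for such mediators~\cite{NA64,Berlin}. One
candidate is a massive spin-2 boson $G$ coupled to energy-momentum
tensors~\cite{LPS,KangLee}.

Voronchikhin and Kirpichnikov studied an electron-specific version of this
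mediator, produced by bremsstrahlung~\cite{VK22} and by resonant annihilation
$e^+e^-\to G$ of shower positrons~\cite{VK23}. They found that the resonant
channel brings the NA64 limit, near $m_G=0.23\GeV$, to the level of the BaBar
monophoton limit~\cite{BaBarMono,KangLee},
\begin{equation}
g\lesssim g_B=2\times10^{-4}\GeV^{-1}.
\label{eq:old}
\end{equation}
With positron beams they projected $g\sim10^{-5}\GeV^{-1}$ for NA64 at
$0.23$--$0.32\GeV$ and $g\sim10^{-6}\GeV^{-1}$ for LDMX at $0.11$--$0.13\GeV$.
Later work added the motion of atomic electrons to resonant
production~\cite{Arias} and treated spin-2 bremsstrahlung exactly at tree
level~\cite{VK24}. To our knowledge, Eq.~(\ref{eq:old}) is still the best
published laboratory limit on the invisible mode of this model.

In this paper we improve that limit by orders of magnitude with existing data.
Equal electron and photon couplings cancel the longitudinal modes of $G$ in
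purely electronic processes. They do not cancel them when the photon comes
from a hadron. We apply this observation to the decays of vector resonances,
$V\to\gamma G$, and to the conversion of hard photons on nuclei,
$\gamma N\to GN$.

Several ingredients are known. The $1/m_G^4$ growth for nonuniversal couplings
is discussed in Refs.~\cite{Artoisenet,KangLee,dEnterria}. Terms of this type
were noticed in the bremsstrahlung amplitude in Ref.~\cite{VK24}, but no limit
on the invisible mode was drawn from them. The closest work is that of
Jod\l{}owski~\cite{Jodlowski}, who used photon conversion and vector meson
decays as sources of long-lived, visibly decaying $G$, including the case of a
photon-only coupling. Conversion is also considered in Refs.~\cite{Gue,Kim}.
Quarkonium decays into universally coupled gravitons, which lack the
enhancement, were computed in Refs.~\cite{Bijnens,Bai}. Normalizing such
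decays to the leptonic width is familiar from gravitino and axion
searches~\cite{Fayet,Masso}. Hard photons have been used as a source of
missing energy for axions and vector mesons~\cite{Dusaev,STZ}. The new results
here are the limits (\ref{eq:main}) and (\ref{eq:general}) and the missing
energy limits (\ref{eq:ft}). We do not change the spin-0 limits of
Ref.~\cite{VK23}.

Section~\ref{sec:model} defines the scenario and Sec.~\ref{sec:xs} gives the
production rates. Section~\ref{sec:track} bounds the flux of hard photons, and
Sec.~\ref{sec:signal} turns this bound into a signal yield.
Section~\ref{sec:scales} discusses the range of validity. The limits are
derived in Sec.~\ref{sec:limits} and summarized in Sec.~\ref{sec:concl}. Two
derivations are placed in the appendices.

\section{Benchmark scenario}
\label{sec:model}

We use the interaction of Ref.~\cite{VK23},
\begin{equation}
\mathcal L=-G^{\mu\nu}\left(g_\gamma T^\gamma_{\mu\nu}+g_eT^e_{\mu\nu}
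+g_{\rm DM}T^{\rm DM}_{\mu\nu}\right),
\label{eq:L}
\end{equation}
where $T^i_{\mu\nu}$ are the symmetric energy-momentum tensors,
$g_\gamma=c^{\rm G}_{\gamma\gamma}/\Lambda$ and
$g_e=c^{\rm G}_{ee}/\Lambda$. In this normalization~\cite{LPS}
\begin{equation}
\Gamma_{G\to\gamma\gamma}=\frac{g_\gamma^2m_G^3}{80\pi},\qquad
\Gamma_{G\to e^+e^-}=\frac{g_e^2m_G^3}{160\pi}
\label{eq:widths}
\end{equation}
for $m_G\gg m_e$. The benchmark is $g_e=g_\gamma\equiv g$. We assume that $G$
is narrow and decays invisibly with a branching fraction close to one. No
other property of the dark sector is used.

Let $J_e$ be the electromagnetic current of the electron and $J_X$ that of all
other charged particles. The equations of motion give
\begin{multline}
\partial^\mu\left(g_\gamma T^\gamma_{\mu\nu}+g_eT^e_{\mu\nu}\right)\\
=-F_{\nu\lambda}\left[(g_\gamma-g_e)J_e^\lambda+g_\gamma J_X^\lambda\right].
\label{eq:ward}
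\end{multline}
The choice $g_e=g_\gamma$ removes the first term but not the second. The
helicity-0 polarization tensor of a fast $G$ with momentum $k$ contains
$\sqrt{2/3}\,k^\mu k^\nu/m_G^2$. Any process that involves $J_X$ therefore has
an amplitude proportional to $g_\gamma/m_G^2$.

\section{Cross section and decay width}
\label{sec:xs}

Both channels involve a single vertex, which joins $G$, a real photon of
momentum $p$, and an electromagnetic field $A^\mu$ of momentum $q$ with
$q\cdot A=0$. Summing over the polarizations of $G$ and of the real photon, we
obtain (see Appendix~\ref{app:hel})
\begin{multline}
\sum|\mathcal M|^2=g_\gamma^2\,(q^2-m_G^2)^2\\
\times\left[|A_T|^2+\frac{|E_z|^2}{m_G^2}
+\frac{(q^2)^2}{6m_G^4}|A_T|^2\right],
\label{eq:master}
\end{multline}
where
\begin{equation}
|E_z|=\left|\frac{q^2\,p\cdot A}{p\cdot q}\right|,\quad
|A_T|^2=-A\cdot A^*-\frac{|E_z|^2}{q^2}.
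\label{eq:inv}
\end{equation}
The three terms in Eq.~(\ref{eq:master}) correspond to the spin projections
$\lambda=\pm2$, $\pm1$ and $0$ of $G$ along the photon direction, in the rest
frame of $G$. The Weizs\"acker-Williams treatment of Refs.~\cite{VK22,VK23}
evaluates the amplitude with the nuclear photon on shell, which removes the
longitudinal enhancement.

\subsection{Photon conversion on a nucleus}

Let a photon of energy $E$ scatter on a heavy atom at rest, and put $t=-q^2$.
In the laboratory frame the only nonzero component of the field is
$A^0=ZeF(t)/t$, where $F$ is the elastic form factor. Since
$p\cdot q=(m_G^2+t)/2$, Eq.~(\ref{eq:inv}) gives
\begin{align}
|E_z|^2&=\frac{4t^2E^2}{(m_G^2+t)^2}(A^0)^2,\nonumber\\
|A_T|^2&=\left[\frac{4tE^2}{(m_G^2+t)^2}-1\right](A^0)^2.
\end{align}
For a static source, $d\sigma/dt=\frac12\sum|\mathcal M|^2/(16\pi E^2)$. Hence
\begin{equation}
\frac{d\sigma}{dt}=\frac{\alpha Z^2g_\gamma^2}{2}\,\frac{F^2}{t^2}
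\left[\tau+\frac{t^2}{m_G^2}+\frac{\tau\,t^2}{6m_G^4}\right],
\label{eq:dsdt}
\end{equation}
where
\begin{equation}
\tau=t-\frac{(m_G^2+t)^2}{4E^2}=\frac{(t-t_-)(t_+-t)}{4E^2}
\end{equation}
and $t_\pm=(E\pm|\bm k|)^2$. For the masses and energies used below,
$\tau=t-t_-$ to better than $1\%$ in the coherent region, and
$t_-\simeq m_G^4/(4E^2)$. The first term of Eq.~(\ref{eq:dsdt}) reproduces the
conversion cross section found for universal coupling in
Ref.~\cite{Jodlowski}.

The longitudinal terms are sensitive to the nuclear form factor $F_N$, so we
bound $F_N$ instead of modeling it. For a non-negative spherical charge
density with root-mean-square radius $r_N$, the inequality
$\sin u/u\ge1-u^2/6$ implies
\begin{equation}
F_N(t)\ge1-t/t_r,\qquad t_r=6/r_N^2.
\end{equation}
Atomic screening is included in the standard form $F=F_N\,t/(t+t_a)$, with
$\sqrt{t_a}=m_eZ^{1/3}/111$~\cite{Tsai}.

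We discard the region $t>t_r$ and substitute $u=(t+t_a)/(t_r+t_a)$. The
variable $u$ runs from $y=(t_-+t_a)/(t_r+t_a)$ to $1$, and $1-t/t_r\ge1-u$.
The three terms of Eq.~(\ref{eq:dsdt}) reduce to integrals of
$(u-y)(1-u)^2/u^2$, $(1-u)^2$ and $(u-y)(1-u)^2$. In the last two we neglect
corrections of order $(t_a/t_r)\ln(t_r/t_a)\sim10^{-6}$. The result is
\begin{equation}
\sigma_{\gamma N\to GN}\ge\frac{\alpha Z^2g_\gamma^2}{2}\,\chi,\qquad
\chi=\chi_2+\chi_1+\chi_0,
\label{eq:sigma}
\end{equation}
with
\begin{align}
\chi_2&=(1+2y)\ln\frac1y-\frac{(1-y)(5+y)}{2},\nonumber\\
\chi_1&=\frac{t_r(1-y)^3}{3m_G^2},\qquad
\chi_0=\frac{t_r^2(1-y)^4}{72m_G^4}.
\label{eq:chi}
\end{align}
Each term decreases with $y$ and therefore increases with $E$.

\subsection{Production in the decay of a vector resonance}

Let $V$ be a neutral vector meson of mass $M$ and polarization $\xi^\mu$. The
mediator has no direct coupling to quarks or gluons. At order $e\,g_\gamma$
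the only contribution to $V\to\gamma G$ is therefore
$V\to\gamma^*\to\gamma G$. Attaching a further photon to the quarks costs a
factor of $e^2$.

The hadronic physics enters through one matrix element,
$\langle0|J^\mu_X|V\rangle=\kappa M^2\xi^\mu$, which produces the field
$A^\mu=\kappa\,\xi^\mu$ up to a sign. The same constant determines the
leptonic width,
\begin{equation}
\Gamma_{V\to e^+e^-}=\alpha\kappa^2M/3.
\label{eq:Gee}
\end{equation}
Summing over $\xi$ gives $\sum|A_T|^2=2\kappa^2$ and
$\sum|E_z|^2=\kappa^2M^2$. With $r=m_G^2/M^2$, Eq.~(\ref{eq:master}) yields
\begin{align}
\Gamma_{V\to\gamma G}&=\frac13\,\frac{1-r}{16\pi M}\sum|\mathcal M|^2
\nonumber\\
&=\frac{g_\gamma^2\kappa^2M^3}{144\pi}\,\frac{(1-r)^3(1+3r+6r^2)}{r^2}.
\end{align}
The constant $\kappa$ cancels in the ratio
\begin{equation}
\frac{\Gamma_{V\to\gamma G}}{\Gamma_{V\to e^+e^-}}
=\frac{g_\gamma^2M^6}{48\pi\alpha\,m_G^4}\,(1-r)^3(1+3r+6r^2).
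\label{eq:ratio}
\end{equation}
This relation holds to all orders in the strong interaction and at leading
order in $\alpha$. The terms $1$, $3r$ and $6r^2$ correspond to $\lambda=0$,
$\pm1$ and $\pm2$.

The same function of $r$ appears in $e^+e^-\to\gamma G$ for a photon-only
coupling~\cite{dEnterria}. In that reaction, setting $g_e=g_\gamma$ cancels
the enhancement. In Eq.~(\ref{eq:ratio}) the coupling $g_e$ does not appear at
all, so no choice of it can cancel the enhancement.

\section{Photon track-length distribution}
\label{sec:track}

We need the track length of photons with energy above $xE_0$, where $E_0$ is
the beam energy. Such a photon travels on average at least $9/7$ of a
radiation length $X_0$ before it creates a pair~\cite{Tsai}. It remains to
bound the mean number $f$ of these photons per beam electron. We count only
photons emitted by the primary electron within a depth $L$, measured in units
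of $X_0$.

In the complete screening approximation, the electron radiates fractions $v$
of its current energy as a Poisson process in depth, with rate~\cite{Tsai}
\begin{equation}
\varphi(v)\,dv=\left(\frac{4}{3v}-\frac43+v\right)dv.
\end{equation}
An emission with fraction $v$ passes the cut if the electron energy exceeds
$(x/v)E_0$. Let $\ell_v\le L$ be the path length over which this holds. Then
\begin{equation}
f=\int_x^1dv\,\varphi(v)\langle\ell_v\rangle.
\end{equation}

We bound $\langle\ell_v\rangle$ with a truncation argument from renewal
theory~\cite{Erickson}. Put $z=1-x/v$, and let $S(\ell)=\sum_i\min(v_i,z)$,
summed over the emissions up to depth $\ell$. As long as $S<z$, every $v_i$ is
below $z$, and the electron retains the energy fraction
\begin{equation}
\prod_i(1-v_i)\ge1-S>x/v.
\end{equation}
Let $\ell_*$ be the smaller of $L$ and the depth at which $S$ first reaches
$z$. It follows that $\ell_*\le\ell_v$. Wald's identity gives
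$\langle S(\ell_*)\rangle=zD(z)\langle\ell_*\rangle$, where
\begin{align}
D(z)&=\frac1z\int_0^1\min(v',z)\,\varphi(v')\,dv'\nonumber\\
&=\frac43\ln\frac1z+\frac12+\frac{2z}{3}-\frac{z^2}{6}.
\end{align}
If $P$ is the probability that $S(\ell_*)\ge z$, then
$D\langle\ell_*\rangle\ge P$ and $\langle\ell_*\rangle/L\ge1-P$. Adding these
two inequalities, we find
\begin{equation}
f\ge\int_x^1\frac{\varphi(v)\,dv}{D(1-x/v)+1/L}.
\label{eq:f}
\end{equation}

The denominator decreases with $v$. A lower sum is thus obtained by evaluating
it at the left end of each interval and integrating $\varphi$ exactly. For
$x=0.5$ and $L=40$, the nodes $0.51$, $0.55$, $0.6$, $0.7$, $0.8$, $0.9$, $1$
give
\begin{align}
f\ge{}&0.0118+0.0206+0.0454\nonumber\\
&+0.0504+0.0528+0.0546>0.23.
\label{eq:fNA}
\end{align}
For $x=0.7$ and $L=0.4$, the nodes $0.72$, $0.75$, $0.8$, $0.9$, $1$ give
\begin{equation}
f\ge0.0046+0.0087+0.0185+0.0198>0.051.
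\label{eq:fLD}
\end{equation}

\section{Missing energy signal}
\label{sec:signal}

In coherent conversion the nuclear recoil energy is negligible, so $G$ carries
off the full photon energy. The event then has missing energy above $xE_0$ and
no hadronic activity. The conversion probability of a hard photon is
$\sigma_{\gamma N\to GN}/\sigma_{\rm pair}$, where
$\sigma_{\rm pair}\le7A/(9N_AX_0)$, $A$ is the molar mass and $X_0$ is in
$\mathrm{g\,cm^{-2}}$. For a signal efficiency $\eta$ and a number EOT of
electrons on target, the yield satisfies
\begin{equation}
N_G\ge{\rm EOT}\;\eta\,f\,K\,g_\gamma^2\,\chi(xE_0),
\label{eq:N}
\end{equation}
where $K=9\alpha Z^2N_AX_0/(14A)$. We take radiation lengths from
Ref.~\cite{PDG} and charge radii from Ref.~\cite{Angeli}.

{\it NA64:} We use $E_0=100\GeV$ and $x=0.5$, as in Ref.~\cite{VK23}, and the
sample of $9.37\times10^{11}$ EOT in which no signal event was
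observed~\cite{NA64}. For lead, $X_0=6.37~\mathrm{g\,cm^{-2}}$ and
$r_N=5.50$~fm, so that
\begin{gather}
K=2.27\times10^{-4}\GeV^2,\quad t_r=7.72\times10^{-3}\GeV^2,\nonumber\\
t_a=4.0\times10^{-10}\GeV^2.
\end{gather}
We assume a flat efficiency $\eta=0.5$, lower than the value $0.9$ adopted in
Ref.~\cite{VK23}. With Eq.~(\ref{eq:fNA}),
\begin{equation}
N_G\ge2.45\times10^{7}\,\chi\,g_\gamma^2\GeV^2.
\label{eq:NNA}
\end{equation}

{\it LDMX:} We use the parameters of Ref.~\cite{VK23}: $E_0=16\GeV$, $x=0.7$,
$L=0.4$, $\eta=0.5$ and $10^{15}$ EOT. Only conversions in the tungsten
calorimeter are counted. The photon leaves the thin target with probability at
least $e^{-7L/9}=0.73$, which reduces the bound (\ref{eq:fLD}) to $0.037$. For
tungsten, $X_0=6.76~\mathrm{g\,cm^{-2}}$ and $r_N=5.37$~fm, so that
\begin{gather}
K=2.21\times10^{-4}\GeV^2,\quad t_r=8.10\times10^{-3}\GeV^2,\nonumber\\
t_a=3.7\times10^{-10}\GeV^2,
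\end{gather}
and
\begin{equation}
N_G\ge4.1\times10^{9}\,\chi\,g_\gamma^2\GeV^2.
\label{eq:NLD}
\end{equation}

The efficiencies are assumptions, since we have not simulated either detector.
The resulting limits on the coupling scale as $\eta^{-1/2}$. The quarkonium
limits do not depend on them.

\section{Typical scales}
\label{sec:scales}

Resonant annihilation on electrons at rest requires
$\sqrt{2xm_eE_0}<m_G<\sqrt{2m_eE_0}$. Neither of our channels is confined to
such a window. The decay is open for all $m_G<M$. Conversion is coherent as
long as $t_-<t_r$, which covers masses up to $1\GeV$ in both experiments. In
lead, $\chi_0$ exceeds $\chi_2$ for $m_G\lesssim15$~MeV.

The longitudinal amplitude at an invariant mass $Q$ is of order $gQ^3/m_G^2$.
As an order-of-magnitude estimate, the effective theory is therefore
perturbative for $g\lesssim4\pi m_G^2/Q^3$. In terms of
\begin{equation}
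\hat g\equiv g\GeV^{3}/m_G^2,
\end{equation}
this condition reads
\begin{equation}
\hat g\lesssim
\begin{cases}
1.5\times10^{-2}, & Q=M_{\Upsilon(1S)},\\
0.42, & Q=M_{J/\psi},\\
2\times10^{4}, & Q=\sqrt{t_r}.
\end{cases}
\label{eq:valid}
\end{equation}
The limits found below lie at least three orders of magnitude under these
values, to the accuracy of this estimate. Moreover, $M_{\Upsilon(1S)}$ is
smaller than the collision energy at which Eq.~(\ref{eq:old}) was obtained. We
thus use Eq.~(\ref{eq:L}) only at energies where it has already been applied.

\section{The experimental limits}
\label{sec:limits}

\begin{table*}[t]
\caption{Upper limits at $90\%$ C.L. on $g=c^{\rm G}_{ee}/\Lambda$, in
$\mathrm{GeV}^{-1}$. The LDMX entries are projections. Entries in parentheses
keep only $\chi_2$ and indicate the sensitivity to a mediator that also
couples to hadrons.}
\label{tab:limits}
\begin{ruledtabular}
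\begin{tabular}{ccccccc}
$m_G$ [GeV] & Previous, Eq.~(\ref{eq:old}) & $\Upsilon(1S)$, Eq.~(\ref{eq:main})
& $\chi$ (Pb) & NA64 conversion & $\chi$ (W) & LDMX conversion\\
\hline
0.001 & $2\times10^{-4}$ & $1.8\times10^{-11}$ & $8.3\times10^5$
& $3.4\times10^{-7}$ ($8.1\times10^{-5}$) & $9.1\times10^5$
& $2.5\times10^{-8}$ ($6.2\times10^{-6}$)\\
0.01 & $2\times10^{-4}$ & $1.8\times10^{-9}$ & 123
& $2.8\times10^{-5}$ ($8.1\times10^{-5}$) & 132
& $2.1\times10^{-6}$ ($6.3\times10^{-6}$)\\
0.1 & $2\times10^{-4}$ & $1.8\times10^{-7}$ & 11.3
& $9.1\times10^{-5}$ ($9.2\times10^{-5}$) & 8.4
& $8.2\times10^{-6}$ ($8.3\times10^{-6}$)\\
0.3 & $2\times10^{-4}$ & $1.6\times10^{-6}$ & 6.7
& $1.2\times10^{-4}$ ($1.2\times10^{-4}$) & 3.8
& $1.2\times10^{-5}$ ($1.2\times10^{-5}$)\\
1 & $2\times10^{-4}$ & $1.8\times10^{-5}$ & 2.0
& $2.2\times10^{-4}$ ($2.2\times10^{-4}$) & 0.11
& $7.0\times10^{-5}$ ($7.0\times10^{-5}$)
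\end{tabular}
\end{ruledtabular}
\end{table*}

BaBar searched for $\Upsilon(1S)\to\gamma X$, with $X$ an invisible spin-0
particle, tagging the $\Upsilon(1S)$ in
$\Upsilon(2S)\to\pi^+\pi^-\Upsilon(1S)$. For all masses up to $8\GeV$ the
$90\%$ C.L. limit is~\cite{BaBarUps,PDG}
\begin{equation}
{\rm Br}(\Upsilon(1S)\to\gamma X)<4.5\times10^{-6}.
\label{eq:data}
\end{equation}

This limit applies without an acceptance correction to the states
$\lambda=0,\pm2$ of $G$. By Eq.~(\ref{eq:master}), these states are produced
only from the components of the $\Upsilon$ with spin projection $\pm1$ on the
photon axis, with equal weights. The same is true for a spin-0 particle. The
photon energy and angular distribution are therefore identical in the two
cases, for any polarization of the $\Upsilon$. We drop the $\lambda=\pm1$
contribution, which can only add signal.

With $M=9.460\GeV$, ${\rm Br}(\Upsilon(1S)\to e^+e^-)=2.38\%$~\cite{PDG} and
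$\alpha=1/137$, Eq.~(\ref{eq:ratio}) gives
\begin{equation}
{\rm Br}_{\lambda=0,\pm2}=1.55\times10^4\,\hat g^2\,(1-r)^3(1+6r^2).
\end{equation}
Equation~(\ref{eq:data}) then requires
\begin{equation}
\hat g<\frac{1.71\times10^{-5}}{\sqrt{(1-r)^3(1+6r^2)}}.
\label{eq:full}
\end{equation}
The right-hand side is below $1.74\times10^{-5}$ for $m_G\le1\GeV$. Rounding
up, we obtain our main result,
\begin{equation}
\boxed{\;\frac{c^{\rm G}_{ee}}{\Lambda}<1.8\times10^{-5}
\left(\frac{m_G}{\mathrm{GeV}}\right)^2\GeV^{-1}\;}
\label{eq:main}
\end{equation}
for $m_G\le1\GeV$. The full expression (\ref{eq:full}) remains stronger than
Eq.~(\ref{eq:old}) up to $m_G\simeq3\GeV$.

Table~\ref{tab:limits} lists numerical values. At $m_G=0.23\GeV$, where the
resonant NA64 limit of Ref.~\cite{VK23} is strongest, Eq.~(\ref{eq:main})
improves on it by a factor of about $200$. The Dirac DM relic benchmark
discussed there has $g\simeq2\times10^{-4}\GeV^{-1}$ at
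$m_G\simeq0.23$--$0.3\GeV$. It is excluded by two orders of magnitude in the
coupling.

Equation~(\ref{eq:main}) also surpasses the positron beam projections of
Ref.~\cite{VK23}. It gives $3\times10^{-7}\GeV^{-1}$ at $0.13\GeV$, compared
with $10^{-6}\GeV^{-1}$ for LDMX. It gives $1.6\times10^{-6}\GeV^{-1}$ at
$0.3\GeV$, compared with $10^{-5}\GeV^{-1}$ for NA64. These comparisons use
the published numbers. The Breit-Wigner formula with the width
(\ref{eq:widths}) gives
$\sigma_{e^+e^-\to G}=(\pi/8)g_e^2m_G^2\,\delta(s-m_G^2)$, one fifth of the
value used in Ref.~\cite{VK23}. Using this normalization would increase the
gain.

The decay constrains $g_\gamma$, so one might try to evade the limit by taking
$|g_\gamma|\ll|g_e|$. The first term of Eq.~(\ref{eq:ward}) then enhances
$e^+e^-\to\gamma G$, as noted in Ref.~\cite{KangLee}. In
Appendix~\ref{app:gen} we combine the two BaBar searches and obtain
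\begin{equation}
|g_e|<2.5\times10^{-5}\left(\frac{m_G}{\mathrm{GeV}}\right)^2\GeV^{-1}
\label{eq:general}
\end{equation}
for $m_G\le1\GeV$ and \emph{any} value of $g_\gamma$.

For the fixed target experiments we require $N_G<2.3$, assuming no background
for LDMX. Equations~(\ref{eq:NNA}) and (\ref{eq:NLD}) give
\begin{equation}
|g_\gamma|<\frac{\mathrm{GeV}^{-1}}{\sqrt\chi}\times
\begin{cases}
3.06\times10^{-4}, & \text{NA64},\\
2.37\times10^{-5}, & \text{LDMX}.
\end{cases}
\label{eq:ft}
\end{equation}
The NA64 limit is $600$ times stronger than Eq.~(\ref{eq:old}) at $1$~MeV,
$7$ times stronger at $10$~MeV, and about twice as strong at
$0.1$--$0.3\GeV$. With the exposure and efficiency of Ref.~\cite{VK23}, it
would be weaker by only a factor of $1.3$.

Although Eq.~(\ref{eq:ft}) is weaker than Eq.~(\ref{eq:main}), it serves two
purposes. First, it helps to cover couplings so large that the effective
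theory fails at the $\Upsilon$ mass. BESIII found
${\rm Br}(J/\psi\to\gamma X)<7.0\times10^{-7}$ for a massless invisible
$X$~\cite{BESIII}. This applies for $m_G\lesssim0.1\GeV$, where the photon
energy shifts by less than $2$~MeV. With
${\rm Br}(J/\psi\to e^+e^-)=5.97\%$, Eq.~(\ref{eq:ratio}) gives
$\hat g<1.3\times10^{-4}$. The term $\chi_0$ alone gives $\hat g<0.34$ from
NA64. Comparison with Eq.~(\ref{eq:valid}) shows that the intervals excluded
by $\Upsilon$, $J/\psi$ and NA64 data join, to the accuracy of that estimate.
For $m_G\gtrsim0.1\GeV$ the $\Upsilon$ and NA64 intervals overlap directly.

Second, conversion remains effective in a different model, in which $G$
couples to quarks and gluons with the same strength as to photons. The
hadronic term in Eq.~(\ref{eq:ward}) is then absent. The limits
(\ref{eq:main}) and (\ref{eq:general}) do not apply, and neither do the terms
$\chi_0$ and $\chi_1$. The logarithm in $\chi_2$, however, comes from photons
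that pass outside the nucleus, and it depends only on $g_\gamma$. To
logarithmic accuracy, the entries in parentheses in Table~\ref{tab:limits}
therefore hold in that model too. They improve on Eq.~(\ref{eq:old}) by a
factor of about two for $m_G\lesssim0.3\GeV$.

\section{Conclusion}
\label{sec:concl}

A spin-2 mediator that couples to electrons and photons but not to hadrons is
produced at a rate proportional to $1/m_G^4$ in radiative quarkonium decays.
At leading order in $\alpha$ this rate is fixed by the measured leptonic
width. Existing BaBar data then give the limit (\ref{eq:main}), which is one
to seven orders of magnitude stronger than the previous laboratory limit for
masses from $1\GeV$ down to $1$~MeV. It already covers the couplings that
resonant annihilation at NA64 and LDMX was projected to reach, and changing
the ratio of the electron and photon couplings does not evade it.

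Fixed target searches remain relevant for spin-2 mediators that also couple to
hadrons. Such searches should include the conversion of hard photons. With our
assumed efficiencies, this channel reaches about $10^{-4}\GeV^{-1}$ with the
published NA64 data and about $10^{-5}\GeV^{-1}$ with LDMX, for all masses
from $1$~MeV to $0.3\GeV$.

\appendix

\section{HELICITY AMPLITUDES}
\label{app:hel}

We work in the rest frame of $G$, where its polarization tensor
$\epsilon_{ij}$ is spatial, symmetric and traceless. Only the Maxwell stress
contributes to the amplitude, and its trace part drops out. Let $\bm e,\bm b$
be the fields of the real photon and $\bm E,\bm B$ those of $A^\mu$. Up to a
phase,
\begin{equation}
\mathcal M=2g_\gamma\,\epsilon^*_{ij}\,(e_iE_j+b_iB_j).
\end{equation}

Let the photon move along $z$. For both the decay ($q=k+p$) and the conversion
($q=k-p$),
\begin{equation}
q=(m_G+w,0,0,w),\qquad w=\frac{q^2-m_G^2}{2m_G},
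\end{equation}
and the photon energy is $|w|$. For a photon polarized along $x$, and omitting
common phases,
\begin{gather}
\bm e=|w|\,\hat{\bm x},\qquad \bm b=|w|\,\hat{\bm y},\nonumber\\
\bm E=(m_G+w)\bm A_T+E_z\hat{\bm z},\qquad
\bm B=w\,\hat{\bm z}\times\bm A_T.
\end{gather}
We use $m_G+2w=q^2/m_G$ and write $xy$ for $\hat x_i\hat y_j$, and so on. The
five orthonormal polarization tensors give the following values of
$\mathcal M/(2g_\gamma|w|)$:
\begin{align}
(xx-yy)/\sqrt2&:\quad m_GA_x/\sqrt2,\nonumber\\
(xy+yx)/\sqrt2&:\quad m_GA_y/\sqrt2,\nonumber\\
(xz+zx)/\sqrt2&:\quad E_z/\sqrt2,\nonumber\\
(yz+zy)/\sqrt2&:\quad 0,\nonumber\\
(2zz-xx-yy)/\sqrt6&:\quad -q^2A_x/(\sqrt6\,m_G).
\label{eq:amps}
\end{align}
The first two lines span $\lambda=\pm2$, the next two span $\lambda=\pm1$, and
the last is $\lambda=0$. The other photon polarization follows by a rotation
through $\pi/2$ about $z$. Adding the squares gives Eq.~(\ref{eq:master}).

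To obtain Eq.~(\ref{eq:inv}), note that $p$ is null and that $p$ and $q$ have
only time and $z$ components. Hence
$|p^\mu F_{\mu\nu}q^\nu|=|E_z|\,|p\cdot q|$. Since $q\cdot A=0$, the left-hand
side also equals $|q^2\,p\cdot A|$. Finally, the part of $A^\mu$ in the plane
of $p$ and $q$ is orthogonal to $q$, so its square is $-|E_z|^2/q^2$. This
gives the expression for $|A_T|^2$.

There are two independent checks. For $q^2=0$, summing over the two
polarizations of the second photon gives
$\sum|\mathcal M|^2=2g_\gamma^2m_G^4$. This reproduces
$\Gamma_{G\to\gamma\gamma}$ in Eq.~(\ref{eq:widths}).

For $m_G\ll M$, the $\lambda=0$ amplitude also follows from
Eq.~(\ref{eq:ward}). Let $f_{\nu\lambda}$ be the field strength of the real
photon, and take $\xi$ along its polarization. Then
\begin{equation}
|\mathcal M_0|\simeq\sqrt{\frac23}\,\frac{g_\gamma}{m_G^2}\,\kappa M^2\,
|k^\nu f_{\nu\lambda}\xi^\lambda|
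=\frac{g_\gamma\kappa M^4}{\sqrt6\,m_G^2},
\end{equation}
in agreement with the last line of Eq.~(\ref{eq:amps}).

\section{INDEPENDENT ELECTRON AND PHOTON COUPLINGS}
\label{app:gen}

The tree amplitude for $e^+e^-\to\gamma G$ is linear in the couplings,
\begin{equation}
\mathcal M=g_e\mathcal M_U+(g_\gamma-g_e)\mathcal M_\gamma.
\label{eq:split}
\end{equation}
Here $\mathcal M_U$ is the amplitude for equal unit couplings, and
$\mathcal M_\gamma$ is the $s$-channel photon diagram with unit coupling. In
this appendix $r=m_G^2/s$, and $\theta$ is the photon angle in the
center-of-mass frame. The squared amplitude of Ref.~\cite{KangLee} gives
\begin{multline}
\frac{d\sigma_U}{d\cos\theta}=\frac{\alpha(1-r)}{16}
\left[(1+r)^2+(1-r)^2\cos^2\theta\right]\\
\times\left[1+\frac{r}{(1-r)^2\sin^2\theta}\right].
\end{multline}
The $\lambda=0$ part of $\sigma_\gamma$ is the $\lambda=0$ term of
Eq.~(\ref{eq:ratio}), with $M^2\to s$, multiplied by $4\pi\alpha^2/(3s)$. Its
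angular distribution is $\frac38(1+\cos^2\theta)$. Hence
\begin{equation}
\frac{d\sigma_\gamma}{d\cos\theta}\ge
\frac{\alpha(1-r)^3}{96r^2}(1+\cos^2\theta).
\end{equation}
The search of Ref.~\cite{BaBarMono} has $\sqrt s\ge10\GeV$ and
$|\cos\theta|<0.6$. For $m_G\le1\GeV$ we therefore have, at every accepted
angle,
\begin{equation}
\frac{d\sigma_U}{d\sigma_\gamma}\le6.35\,r^2<\rho^2,\qquad
\rho=0.026\left(\frac{m_G}{\mathrm{GeV}}\right)^2.
\end{equation}

Let $\|\mathcal M\|^2$ be the expected number of accepted events. This defines
a norm on amplitudes, and $\|\mathcal M_U\|\le\rho\|\mathcal M_\gamma\|$. The
limit (\ref{eq:old}) states that $\|\mathcal M\|\le g_B\|\mathcal M_U\|$.
Applying the triangle inequality to Eq.~(\ref{eq:split}), we find
\begin{equation}
|g_\gamma-g_e|\le\rho\,(g_B+|g_e|).
\label{eq:diff}
\end{equation}

Vacuum polarization multiplies $g_\gamma$ in Eq.~(\ref{eq:split}) by a factor
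$1+R(s)$, which includes the $\Upsilon$ peaks on which the data were taken. By
convexity, replacing $R$ by its average over the beam energy spread $\sigma_E$
can only lower the rate. A narrow peak contributes about
$3\sqrt{\pi/8}\,\Gamma_{V\to e^+e^-}/(\alpha\sigma_E)\lesssim0.04$ to this
average, and the continuum contributes at the percent level. We allow for a
$5\%$ change in $g_\gamma$. Equation~(\ref{eq:diff}) then gives
\begin{equation}
|g_e|\le\frac{1.05\,|g_\gamma|+\rho\,g_B}{1-\rho}.
\end{equation}
Inserting the bound (\ref{eq:main}) on $|g_\gamma|$ yields
Eq.~(\ref{eq:general}). This step uses two $90\%$ C.L. limits together and is
not a joint statistical fit.

\end{document}
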